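# Short proofs of the Rosenberg–Schulze–Spruck theorems on minimal hypersurfaces in $M\times\mathbb R$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenberg, Schulze and Spruck proved that if $M$ is complete and recurrent with bounded curvature, then every properly immersed minimal hypersurface in a half-space of $M\times\mathbb R$ is a slice. We deduce this from one application of the second variation formula for geodesics: the inf-convolution $f$ of the height satisfies $\Delta f\le(1+K)|Df|^2$ whenever $\operatorname{Ric}\ge-K$. No auxiliary minimal hypersurface is constructed. We also give a half-page proof of their Liouville theorem for positive minimal graphs. A supplement derives Ding's curvature-free half-space theorem from the same second variation.

## 1. Introduction

Throughout, $M^n$ is a complete connected Riemannian manifold with distance $d$, gradient $D$ and Laplacian $\Delta$. The projections of $M\times\mathbb R$ onto its factors are $\pi$ and $t$. Hypersurfaces are smooth, nonempty, connected and without boundary; a disconnected one is treated component by component. As in [RSS], *proper* means proper as a map into $M\times\mathbb R$. The manifold $M$ is *recurrent* if, for each nonempty bounded open set $U$, bounded harmonic functions on $M\setminus U$ are determined by their boundary values.

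**Theorem A.** *Let $M$ be recurrent, with $\operatorname{Ric}\ge-K$ for some constant $K\ge0$. Then every properly immersed minimal hypersurface $S$ contained in $M\times[0,\infty)$ is a slice $M\times\{c\}$.*

**Theorem B.** *Let $\operatorname{Ric}\ge0$. Then every function $u\ge0$ on $M$ whose graph is minimal is constant.*

These contain the two main theorems of Rosenberg, Schulze and Spruck [RSS, Theorems 1.1 and 1.2]. They assume bounded sectional curvature in Theorem A, and an additional lower bound on sectional curvature in Theorem B. The Euclidean cases are due to Hoffman–Meeks [HM] and Bombieri–De Giorgi–Miranda [BDM].

### Previous proofs

*Theorem A.* The proof in [RSS] constructs substitutes for catenoids by solving the minimal surface equation on large annular domains. It uses a Cheeger–Gromov exhaustion, boundary barriers, a global gradient estimate, De Giorgi–Nash–Moser and Schauder theory, the continuity method, and the quasi-isometry invariance of recurrence.

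Colombo, Magliaro, Mari and Rigoli [CMMR] proved Theorem A as stated here, using a new gradient estimate. Ding [D2] removed the curvature hypothesis, using BV solutions of Dirichlet problems and geometric measure theory. Both proofs also construct auxiliary minimal graphs.

For $M=\mathbb R^2$, Colding and Minicozzi [CM] recently gave a proof without catenoids. They show that the square root of the distance to $S$ is superharmonic on the boundary plane. Their argument is Euclidean: it uses the explicit eigenvalues of the Hessian of the distance, and it translates $S$ to handle focal points. For related arguments in $\mathbb R^3$, see [Ne, BJP].

*Theorem B.* The proof in [RSS] combines a Korevaar-type gradient estimate with a Harnack inequality. The sectional curvature hypothesis was removed independently by Ding [D1], through a Harnack inequality on the graph, and in [CMMR], through stochastic completeness and Ahlfors–Khas'minskii duality. Colombo, Mari and Rigoli [CMR] later found an integral method that also allows some growth of the negative part of $u$. Ding [D3] allowed any sublinear growth.

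### What is new

The statements above are known, and the contribution here is their proofs.

* **Theorem A** is reduced to one identity, Lemma 1, which to my knowledge is new. It produces a superharmonic function on $M$ directly from $S$. The proof uses only the first and second variation of the energy of a curve and elementary facts about the Laplacian. It solves no nonlinear equation and needs no a priori estimate. Cut points and focal points need no separate treatment.
* **Theorem B** follows from the Jacobi equation, two integrations by parts and Bishop's volume bound. This streamlines the method of [CMR]. Writing $W=\sqrt{1+|Du|^2}$, we replace the Korevaar-type function $We^{-\alpha u}$ (see [Ko, CMMR, CMR]) by the bounded function $e^{-\alpha u}-1/W$, which satisfies a linear inequality where it is positive.
* **Section 5** derives Ding's theorem [D2] from Lemma 1, without geometric measure theory. It is not needed for Theorems A and B.

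The strategy of finding a superharmonic function on the boundary slice is that of [CM]. Summing second variations over a parallel frame goes back to Frankel [Fr], and the use of support functions to Calabi [Ca].

## 2. One second variation

Let $S$ be a properly immersed minimal hypersurface contained in $M\times[0,\infty)$. For $0<\lambda\le1$ define

$$
f_\lambda(x)=\min_{q\in S}\Big\{t(q)+\frac{d(x,\pi q)^2}{2\lambda}\Big\}\ \ge 0. \tag{1}
$$

The minimum is attained because $S$ is proper and $t\ge0$. Comparison with a fixed $q_0\in S$ shows that every minimizer $p$ satisfies

$$
d(x,\pi p)^2\le 2t(q_0)+d(x,\pi q_0)^2. \tag{2}
$$

So on each bounded set, $f_\lambda$ is a minimum of uniformly Lipschitz functions. In particular it is continuous.

An *upper support* of a function $f$ at $x$ is a smooth function $\psi$ defined near $x$, with $\psi\ge f$ and $\psi(x)=f(x)$. Theorem A uses only the case $\lambda=\theta=1$ of the following lemma.

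**Lemma 1.** *Let $p$ be a minimizer in (1) for the point $x$. Let $\gamma:[0,\lambda]\to M$ be a minimizing geodesic from $x$ to $y=\pi p$, with speed $a\ge0$. Choose a parallel orthonormal frame $e_1,\dots,e_n$ along $\gamma$ with $\gamma'=ae_n$, and put $W=\sqrt{1+a^2}$. Then:*

*(i) The vector $N=\gamma'(\lambda)+\partial_t$ is normal to $S$ at $p$.*

*(ii) For each $\theta>0$, the function $f_\lambda$ has an upper support $\psi$ at $x$ such that, at $x$, we have $D\psi=-ae_n$ and*

$$
\sum_{i<n}D^2\psi(e_i,e_i)+\theta^2D^2\psi(e_n,e_n)
=\frac1\lambda\Big(\theta-\frac1W\Big)^2-\int_0^\lambda\operatorname{Ric}(\gamma',\gamma')\,ds. \tag{3}
$$

*Proof.* Write $\mathcal E(\sigma)=\frac12\int_0^\lambda|\sigma'|^2ds$. By Cauchy–Schwarz, if $q\in S$ and the curve $\sigma:[0,\lambda]\to M$ ends at $\pi q$, then

$$
f_\lambda(\sigma(0))\le t(q)+\mathcal E(\sigma). \tag{4}
$$

Equality holds for $(q,\sigma)=(p,\gamma)$.

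Move $q$ along any curve in $S$ through $p$, and vary $\gamma$ accordingly, keeping its initial point fixed. The right side of (4) has a minimum at $(p,\gamma)$, and its first variation there is $\langle\dot q,\partial_t+\gamma'(\lambda)\rangle$. This proves (i).

Identify the tangent spaces of $M$ along $\gamma$ by parallel transport, and set

$$
X_i=E_i=e_i\quad(i<n),\qquad X_n=\theta e_n,\qquad E_n=\frac{e_n-a\,\partial_t}{W}.
$$

The $X_i$ form a basis of $T_xM$. By (i), the $E_i$ form an orthonormal basis of $T_pS$. For small $\xi\in\mathbb R^n$ put

$$
x_\xi=\exp_x\Big(\sum_i\xi_iX_i\Big),\qquad q_\xi=\exp^S_p\Big(\sum_i\xi_iE_i\Big),
$$

and join $x_\xi$ to $\pi q_\xi$ by the curve

$$
\gamma_\xi(s)=\exp_{\gamma(s)}\Big(\big(1-\tfrac s\lambda\big)\sum_i\xi_iX_i+\tfrac s\lambda\,\exp_y^{-1}(\pi q_\xi)\Big).
$$

Here $\exp_y^{-1}$ is the local inverse near $y$, so $\gamma_\xi$ depends smoothly on $\xi$ and $\gamma_0=\gamma$. Since $\xi\mapsto x_\xi$ is a local diffeomorphism, (4) shows that

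$$
\psi(x_\xi):=t(q_\xi)+\mathcal E(\gamma_\xi)
$$

defines an upper support of $f_\lambda$ at $x$. The first variation formula gives

$$
d\psi(X_i)=\langle E_i,N\rangle-\langle X_i,\gamma'(0)\rangle=-\langle X_i,ae_n\rangle,
$$

so $D\psi(x)=-ae_n$.

The variation fields $V_i=\partial_{\xi_i}\gamma_\xi|_{\xi=0}$ are

$$
V_i=e_i\quad(i<n),\qquad V_n=\Big(\big(1-\tfrac s\lambda\big)\theta+\frac{s}{\lambda W}\Big)e_n .
$$

Along the $\xi_i$-axis, $x_\xi$ is a geodesic of $M$ and $q_\xi$ is a geodesic of $S$. The acceleration of $q_\xi$ in $M\times\mathbb R$ at $p$ is therefore $\mathrm{II}(E_i,E_i)$, where $\mathrm{II}$ is the second fundamental form. Its vertical part is the second derivative of $t(q_\xi)$. Its horizontal part, paired with $\gamma'(\lambda)$, is the only boundary term in the second variation of $\mathcal E$. Hence

$$
D^2\psi(X_i,X_i)=\langle\mathrm{II}(E_i,E_i),N\rangle+\int_0^\lambda\Big(|V_i'|^2-\langle R(V_i,\gamma')\gamma',V_i\rangle\Big)ds .
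$$

Now sum over $i$. The terms containing $\mathrm{II}$ cancel because $S$ is minimal. The parallel fields $V_1,\dots,V_{n-1}$ contribute $-\int_0^\lambda\operatorname{Ric}(\gamma',\gamma')\,ds$. The field $V_n$ is a multiple of $e_n$, so it has no curvature term and contributes $(\theta-1/W)^2/\lambda$. This is (3). ∎

## 3. Proof of Theorem A

We use the standard Liouville property of recurrent manifolds. For completeness we derive it from the definition.

**Lemma 2.** *Let $M$ be recurrent and let $w\ge0$ be continuous. Suppose that at every point $x$ the function $w$ has an upper support $g$ with $\Delta g(x)\le0$. Then $w$ is constant.*

*Proof.* Let $B$ be a small ball about a point $x_0$, and let $m=\min_{\overline B}w$. Exhaust $M$ by smooth bounded domains $\Omega_j\supset\overline B$, with $\Omega_j=M$ if $M$ is compact. Let $h_j$ be harmonic on $\Omega_j\setminus\overline B$, equal to $m$ on $\partial B$ and to $0$ on $\partial\Omega_j$.

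On the same domain, solve $\Delta\chi=-1$ with zero boundary values. For $\delta>0$, the function $w-h_j+\delta\chi$ has at each interior point an upper support with negative Laplacian there. So it has no interior minimum, and is therefore nonnegative. Letting $\delta\to0$ gives $w\ge h_j$.

The $h_j$ increase to a bounded harmonic function with boundary value $m$ on $\partial B$. By recurrence this function is the constant $m$, so $w\ge m$ on $M$. Shrinking $B$ gives $w\ge w(x_0)$. Since $x_0$ was arbitrary, $w$ is constant. ∎

*Proof of Theorem A.* Let $f=f_1$ and apply Lemma 1 with $\lambda=\theta=1$. Since $0\le1-1/W\le W-1\le a$, at each point $x$ we obtain an upper support $\psi$ of $f$ with

$$
\Delta\psi(x)\le a^2+Ka^2=\Lambda\,|D\psi(x)|^2,\qquad \Lambda:=1+K .
$$

Then $1-e^{-\Lambda\psi}$ is an upper support of $w=1-e^{-\Lambda f}\ge0$, and at $x$,

$$
\Delta\big(1-e^{-\Lambda\psi}\big)=\Lambda e^{-\Lambda\psi}\big(\Delta\psi-\Lambda|D\psi|^2\big)\le0 .
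$$

By Lemma 2, $f$ is a constant $c$.

Consequently $\psi$ has a local minimum at $x$, so $a=|D\psi(x)|=0$. The minimizer $p$ therefore has $\pi p=x$ and $t(p)=c$. As $x$ is arbitrary, the image of $S$ contains $M\times\{c\}$.

On the other hand, $t(q)\ge f(\pi q)=c$ for every $q\in S$. The height $t$ is harmonic on the minimal hypersurface $S$ and attains its minimum, so $t\equiv c$. Thus the image of $S$ is $M\times\{c\}$. ∎

## 4. Proof of Theorem B

Adding a constant, assume $u\ge1$. Put $W=\sqrt{1+|Du|^2}$ and $\Theta=1/W$, so that

$$
\operatorname{div}(Du/W)=0. \tag{5}
$$

Identify the graph $\Sigma$ with $M$. Its volume element is $dA=W\,dx$, and its gradient $\nabla$ satisfies $|\nabla\varphi|\le|D\varphi|$ for all $\varphi$. We use the classical identities

$$
\Delta_\Sigma u=0,\qquad |\nabla u|^2=1-\Theta^2,\qquad
\Delta_\Sigma\Theta=-\big(|\mathrm{II}|^2+\operatorname{Ric}_{M\times\mathbb R}(\nu,\nu)\big)\Theta\le0 .
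$$

The last one is the Jacobi equation for $\Theta=\langle\nu,\partial_t\rangle$, where $\nu$ is the upward unit normal.

Fix $\alpha>0$ and a point $o\in M$. Let $B_R$ be the ball of radius $R$ about $o$ in $M$, and set

$$
z=e^{-\alpha u}-\Theta,\qquad I(R)=\int_{B_R}z_+^2\,dA,\qquad
\varphi=\min\{1,(R+1-d(o,\cdot))_+\}.
$$

*If $I$ is not zero, it grows exponentially.* Where $z>0$ we have $\Theta<e^{-\alpha}$, and so

$$
\Delta_\Sigma z\ge\alpha^2(1-\Theta^2)e^{-\alpha u}\ge\beta z,\qquad \beta:=\alpha^2(1-e^{-2\alpha})>0 .
$$

Multiply by $\varphi^2z_+$ and integrate by parts on $\Sigma$:

$$
\beta\int\varphi^2z_+^2\,dA
\le-\int\Big(\varphi^2|\nabla z_+|^2+2\varphi z_+\langle\nabla\varphi,\nabla z_+\rangle\Big)dA
\le\int z_+^2|\nabla\varphi|^2\,dA .
$$

Hence $\beta I(R)\le I(R+1)-I(R)$, that is,

$$
I(R+1)\ge(1+\beta)I(R). \tag{6}
$$

*But $I$ grows at most polynomially.* Testing (5) with $\varphi e^{-2\alpha u}$ gives

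$$
2\alpha\int\varphi\, e^{-2\alpha u}\frac{|Du|^2}{W}\,dx=\int e^{-2\alpha u}\frac{\langle D\varphi,Du\rangle}{W}\,dx\le\operatorname{vol}(B_{R+1}).
$$

Since $z_+\le e^{-\alpha u}$ and $W\le1+|Du|^2/W$, Bishop's inequality $\operatorname{vol}(B_R)\le\omega_nR^n$ gives

$$
I(R)\le\int_{B_R}e^{-2\alpha u}\,W\,dx\le\Big(1+\frac1{2\alpha}\Big)\omega_n(R+1)^n. \tag{7}
$$

Together, (6) and (7) force $I\equiv0$. So $\Theta\ge e^{-\alpha u}$ on $M$ for every $\alpha>0$. Letting $\alpha\to0$ gives $\Theta\ge1$, which means $Du=0$. ∎

This completes the proofs of both theorems of [RSS].

## 5. Supplement: no curvature hypothesis

Consider the following condition.

**(P)** For every compact $B\subset M$ and every $\eta>0$, there is a compactly supported Lipschitz function $\varphi:M\to[0,1]$ with $\varphi=1$ on $B$ and $\int_M\min\{|D\varphi|^2,|D\varphi|\}<\eta$.

Every recurrent manifold satisfies (P), because its compact sets have zero capacity: one can even make $\int|D\varphi|^2<\eta$ [Gr, Theorem 5.1]. Since $\min\{s^2,s\}$ is comparable to $\sqrt{1+s^2}-1$, condition (P) is what Ding calls $M$-parabolicity [D2, §§1–2].

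**Theorem C** (Ding [D2]). *If $M$ satisfies (P), then every properly immersed minimal hypersurface $S$ contained in $M\times[0,\infty)$ is a slice.*

With $\theta=1/W$, the left side of (3) becomes the minimal surface operator, and the curvature error vanishes as $\lambda\to0$. To integrate the resulting inequality we use two standard facts. Call $f$ *semiconcave* if, in a chart about each point, $f-C|x|^2$ is concave for some $C$.

* The functions $d(\cdot,y)^2$ are semiconcave, uniformly for $y$ in a compact set [CMS, §3].
* A semiconcave function has a second-order Taylor expansion almost everywhere. In a chart, the first and second derivatives of its mollifications converge almost everywhere to those given by this expansion. This is Alexandrov's theorem; see [EG, §6.4].

*Proof of Theorem C.* Fix $B,\eta,\varphi$ as in (P), and a bounded open set $\Omega\supset\operatorname{supp}\varphi$. By (2), the geodesics of Lemma 1 with $x\in\Omega$ and $\lambda\le1$ all lie in one compact set. Choose $K>0$ with $\operatorname{Ric}\ge-K$ on that set. Take $\lambda\le\min\{1,1/(2K)\}$, and write $f=f_\lambda$ and $W=\sqrt{1+|Df|^2}$. On $\Omega$, the function $f$ is a minimum of uniformly semiconcave functions, so it is semiconcave.

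*Step 1: a weak inequality.* At a point of $\Omega$ where $f$ has a second-order expansion, apply Lemma 1 with $\theta=1/W$. At that point $Df=D\psi$ and $D^2f\le D^2\psi$, so (3) gives

$$
Q(f):=\frac1W\Big(\Delta f-\frac{D^2f(Df,Df)}{W^2}\Big)\le K\lambda\frac{|Df|^2}{W}\le\frac{|Df|^2}{2W}.
$$

For smooth functions, $Q(f)=\operatorname{div}(Df/W)$. We claim that

$$
-\int\frac{\langle D\zeta,Df\rangle}{W}\le\frac12\int\zeta\,\frac{|Df|^2}{W} \tag{8}
$$

for every Lipschitz $\zeta\ge0$ with compact support in $\Omega$.

We argue as Julin and Juutinen do in [JJ]. By a partition of unity, assume that $\zeta$ is supported in a chart where $f-C|x|^2$ is concave. On $\operatorname{supp}\zeta$, the mollifications $f_k$ have uniformly bounded gradients and Hessians uniformly bounded above. Thus $Q(f_k)$ is uniformly bounded above, and $Q(f_k)\to Q(f)$ almost everywhere. Integration by parts and dominated convergence show that the left side of (8) equals $\lim_k\int\zeta\,Q(f_k)$. By Fatou's lemma, this is at most $\int\zeta\,Q(f)$. This proves (8).

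*Step 2: the gradient tends to zero.* Put $J=\int\varphi^2e^{-f}|Df|^2/W$ and take $\zeta=\varphi^2e^{-f}$ in (8). This gives

$$
\frac J2\le\int2\varphi\,e^{-f}\frac{|D\varphi||Df|}{W}\le\frac J4+4\int\min\{|D\varphi|^2,|D\varphi|\}.
$$

For the second inequality, use Young's inequality where $|D\varphi|\le1$, and bound the integrand by $2|D\varphi|$ elsewhere. Hence $J\le16\eta$.

For $s\ge0$ and $0<\delta\le1$ we have $s\le\delta+\frac2\delta\,s^2/\sqrt{1+s^2}$. Therefore

$$
\limsup_{\lambda\to0}\int_B|De^{-f_\lambda}|\le\delta\operatorname{vol}(B)+\frac{32\eta}{\delta}.
$$

Let $\eta\to0$ and then $\delta\to0$. Since $B$ is arbitrary, $De^{-f_\lambda}\to0$ in $L^1_{\mathrm{loc}}(M)$.

*Step 3: conclusion.* By properness, as $\lambda\downarrow0$ the functions $f_\lambda$ increase pointwise to

$$
v(x)=\min\{t(q):q\in S,\ \pi q=x\},\qquad \min\emptyset:=\infty .
$$

By Step 2 and dominated convergence, $e^{-v}$ has zero distributional gradient. So $v=c$ almost everywhere, for some $c\in[0,\infty]$.

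Suppose $t(q)<c$ for some $q\in S$. A minimizer $p$ for $f_1(\pi q)$ has $t(p)\le t(q)<c$. By Lemma 1(i), $\partial_t$ is not tangent to $S$ at $p$, so $\pi|_S$ is a local diffeomorphism there. Then $v<c$ on a nonempty open set, a contradiction.

Thus $t\ge c$ on $S$, and in particular $c<\infty$. Since $v=c$ somewhere, the harmonic function $t$ attains its minimum on $S$, so $t\equiv c$. Finally, $\pi(S)$ is closed by properness and has full measure, so it is all of $M$. ∎
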